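\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\SB}{\mathcal B}
\newcommand{\SC}{\mathcal C}
\newcommand{\SE}{\mathcal E}
\newcommand{\SG}{\mathcal G}
\newcommand{\SN}{\mathcal N}
\newcommand{\SP}{\mathcal P}
\newcommand{\SU}{\mathcal U}
\newcommand{\SV}{\mathcal V}
\newcommand{\ee}{\mathbf e}
\newcommand{\Leb}{\operatorname{Leb}}
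\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title[Pesin's formula without domination]{Pesin's Entropy Formula for $C^1$ surface endomorphisms without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pesin's entropy formula, $C^1$ maps, SRB-like measures, folding entropy, measure rigidity, projection theorems}
\subjclass[2020]{Primary: 37D25; Secondary: 37C40, 37A35, 28A80.}

\begin{document}

\begin{abstract}
We prove a dichotomy for all ergodic measures of saddle type of a $C^1$ local diffeomorphism of a surface: either the unstable direction is independent of the past, or the entropy is at least the folding entropy plus the rate of contraction. We deduce that, for every map in an open and dense set of $C^1$ area-expanding surface maps, all weak-SRB-like measures and all absolutely continuous invariant measures satisfy Pesin's Entropy Formula. Negative exponents are allowed, and neither a dominated splitting nor a modulus of continuity of the derivative is assumed. The main tool is a projection theorem for arbitrary planar measures along sets of directions of arbitrarily small dimension.
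\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Entropy and Lyapunov exponents both measure how fast a smooth map separates orbits. For every $C^1$ map $f$ and invariant probability measure $\mu$, Ruelle \cite{Ru78} proved that $h_\mu(f)\le\int\Sigma^+d\mu$, where $\Sigma^+$ is the sum of the positive exponents. The equality
\[
h_\mu(f)=\int\Sigma^+d\mu
\]
is \emph{Pesin's Entropy Formula}. It holds for absolutely continuous invariant measures of $C^2$ diffeomorphisms \cite{Pe77} and endomorphisms \cite{Li98}. A $C^1$ map may have no such measure, and the natural candidates for the formula are then the SRB-like and weak-SRB-like measures of \cite{CE11,CCE17}, which always exist.

The classical proofs need control of distortion. In class $C^1$ this is lost, and stable manifolds may even fail to exist \cite{Pu84,BCS13}. The $C^1$ results known to us compensate for this in one of three ways. Most of them assume a dominated splitting \cite{ST12,CCE15,YC16,GTY25}, or at least a continuous invariant splitting \cite{BLT26}. Those on generic conservative diffeomorphisms \cite{Ta02,ST12} use that, generically, nonzero exponents come with domination. Finally, Araujo and Santos \cite{AS19} obtained the formula for expanding weak-SRB-like measures of non-uniformly expanding maps, where there are no negative exponents.

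This leaves out measures with exponents of both signs and no domination. For non-invertible maps this situation cannot be removed by perturbation: Andersson, Carrasco and Saghin \cite{ACS} found $C^1$ open sets of area-preserving maps of the torus in which it occurs for Lebesgue measure. It is natural to ask whether the formula survives there, and what could replace domination in its proof.

We answer these questions in dimension two. The unstable direction of a non-invertible map is a function of the backward orbit, and we show that the formula holds as soon as this function really depends on the choice of preimages. On an open and dense set of area-expanding maps, no weak-SRB-like measure of saddle type escapes this condition.

The difficulty is that, without domination, a $C^1$ map can fold an unstable curve at all small scales at once, and each fold can hide information. We do not try to exclude the folds. We make no assumption on the measures that they produce, and prove instead that \emph{every} planar measure has large projections along the random unstable direction. This turns into an estimate which is uniform over all measures and all scales, and so can be iterated.

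\subsection{Statement of results}

Throughout, $M$ is a flat torus or a flat Klein bottle; no other closed surface has a non-invertible local diffeomorphism. We write $\Leb$ for the normalized area, $f:M\to M$ for a $C^1$ local diffeomorphism, and $Jf=|\det Df|$.

\subsubsection{Folding entropy and dependence on the past}

Let $\mu$ be an invariant probability measure. Let $p(x)$ be the mass of $x$ for the conditional measure of $\mu$ on the finite set $f^{-1}(f(x))$. The \emph{folding entropy} \cite{Ru96} is
\[
F_\mu(f)=-\int\log p\,d\mu .
\]
An ergodic $\mu$ has Lyapunov exponents $\lambda_1\ge\lambda_2$, and is of \emph{saddle type} if $\lambda_1>0>\lambda_2$. A \emph{past} is a sequence $\hat y=(y_0,y_1,\dots)$ with $f(y_{j+1})=y_j$, and $\mu$ has a unique invariant lift $\hat\mu$ to the space of pasts. In the saddle case, Oseledets' Theorem gives an unstable line $E^u(\hat y)\subset T_{y_0}M$ for $\hat\mu$-a.e. past.

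\begin{definition}
The unstable direction of $\mu$ is \emph{independent of the past} if $E^u(\hat y)$ coincides $\hat\mu$-a.e. with a function of $y_0$. Otherwise it \emph{depends on the past}.
\end{definition}

Our main result applies to every invariant measure, with no relation to Lebesgue measure.

\begin{maintheorem}\label{mt:dich}
Let $f:M\to M$ be a $C^1$ local diffeomorphism and $\mu$ an ergodic measure of saddle type whose unstable direction depends on the past. Then
\[
h_\mu(f)\ge F_\mu(f)+|\lambda_2| .
\]
\end{maintheorem}

The opposite inequality is Ruelle's folding inequality, proved for smooth maps in \cite{Li03}. The form of the dichotomy is inspired by the theorem of Brown and Rodriguez Hertz \cite{BRH17} on stationary measures of random $C^2$ surface diffeomorphisms. Their proof rests on Pesin theory, which is not available here.

\subsubsection{Weak-SRB-like measures}

Let $\sigma_n(x)=\frac1n\sum_{j<n}\delta_{f^j(x)}$, and fix a metric for the weak$^*$ topology. An invariant measure $\mu$ is \emph{weak-SRB-like} if
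\[
\limsup_{n\to\infty}\frac1n\log\Leb\{x:\dist(\sigma_n(x),\mu)<\epsilon\}=0\quad\text{for all }\epsilon>0 .
\]
By the Borel--Cantelli Lemma, for $\Leb$-a.e. $x$ all accumulation points of $\sigma_n(x)$ are weak-SRB-like. In particular, so are all physical measures.

\begin{maintheorem}\label{mt:pesin}
Let $f:M\to M$ be a $C^1$ local diffeomorphism and $\mu$ an invariant probability measure which is weak-SRB-like or absolutely continuous. Assume that almost every ergodic component of $\mu$ either has no negative exponent, or is of saddle type with unstable direction depending on the past. Then $\mu$ satisfies Pesin's Entropy Formula.
\end{maintheorem}

So an ergodic weak-SRB-like measure can violate the formula only if it is of saddle type and its unstable direction is independent of the past. Such violations do occur; see Example~\ref{ex:sharp}.

\subsubsection{Area-expanding maps}

We say that $f$ is \emph{area-expanding} if $Jf>1$ everywhere. Every non-invertible $f$ preserving $\Leb$ has this property, since then $\sum_{f(x)=y}1/Jf(x)=1$.

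\begin{maintheorem}\label{mt:open}
There is an open and dense subset $\SV$ of the space of $C^1$ area-expanding maps of $M$ such that, for every $f\in\SV$, Pesin's Entropy Formula holds for
\begin{enumerate}
\item all weak-SRB-like measures;
\item all absolutely continuous invariant probability measures;
\item all accumulation points of weak-SRB-like measures of maps $f_k$ converging to $f$ in the $C^1$ topology.
\end{enumerate}
For $2\le r\le\infty$, the set $\SV$ also contains a $C^r$ dense subset of the $C^r$ non-invertible local diffeomorphisms preserving $\Leb$.
\end{maintheorem}

We stress that the conclusion holds for \emph{every} map of $\SV$, and not just for generic ones. For surfaces, this extends the formula of \cite{AS19} from expanding measures to all weak-SRB-like measures, whatever the signs of their exponents. The set $\SV$ consists of the virtually expanding maps of Tsujii \cite{Ts23}.

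Next, let $\SU$ be the $C^1$ open set, introduced in \cite{ACS}, of $\Leb$-preserving non-invertible $C^1$ local diffeomorphisms of the torus such that, for some $N\ge1$,
\begin{equation}\label{eq:ACS}
\inf_{y\in M,\ |v|=1}\ \sum_{x\in f^{-N}(y)}\frac{\log|(Df^N_x)^{-1}v|}{Jf^N(x)}>0 .
\end{equation}

\begin{maincorollary}\label{mt:ACS}
For every $f\in\SU$, Lebesgue measure satisfies Pesin's Entropy Formula. The function $f\mapsto h_{\Leb}(f)$ is continuous on $\SU$ in the $C^1$ topology.
\end{maincorollary}

\subsubsection{A projection theorem}

For $\theta\in\RR$ and $z=(x,y)\in\RR^2$ we put $\pi_\theta(z)=x+\theta y$, and call $\theta$ the \emph{slope} of the line $\ker\pi_\theta$. We consider the parallelograms
\[
R_\theta(z;a,b)=\{z'=(x',y'):\ |\pi_\theta(z'-z)|\le2^{-a},\ |y'-y|\le2^{-b}\}.
\]
Let $I_i(\theta)$ be the dyadic interval of length $2^{-i}$ containing $\theta$.

\begin{definition}
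Given a probability measure $\kappa$ on $\RR$, an integer $m\ge1$ and $\epsilon>0$, a slope $\theta$ is \emph{light at level $i$} if $\kappa(I_{i+m}(\theta))\le\epsilon\,\kappa(I_i(\theta))$. We denote by $G(\kappa;m,\epsilon,n)$ the set of slopes that are light at all but at most $\epsilon n$ of the levels $0\le i\le2n$.
\end{definition}

\begin{maintheorem}\label{mt:proj}
For each $\eta\in(0,1)$ there is $\epsilon>0$ with the following property. For each $m$ there are $\eta'>0$ and $n_0$ such that, for all $n\ge n_0$, all probability measures $\kappa$ on $\RR$ and all finite measures $\nu$ on $\RR^2$, the set of $(\theta,z)\in G(\kappa;m,\epsilon,n)\times\RR^2$ with
\begin{equation}\label{eq:exc}
\nu(R_\theta(z;n,0))>2^{\eta n}\max_{0\le k\le n}2^{k-n}\,\nu(R_\theta(z;k,k))
\end{equation}
has $(\kappa\times\nu)$-measure at most $2^{-\eta'n}\nu(\RR^2)$.
\end{maintheorem}

Thus, if balls have mass at most proportional to their radius, then typical tubes of width $2^{-n}$ have mass at most about $2^{-(1-\eta)n}$. This is the conclusion of Marstrand's theorem, although $\kappa$ may have very small dimension. Dimension alone does not give it: see Kaufman \cite{Ka68} and, for the sharp bounds, Ren and Wang \cite{RW23}. Orponen \cite{Or24} obtained a conclusion of this strength when the planar set is Ahlfors regular; here the uniformity is asked of the directions instead. The idea that a measure which does not gain entropy under translations must be locally uniform comes from Hochman's work \cite{Ho14,BHR19}, though we do not use his inverse theorem. The iteration of $L^q$ sums across scales in Section~\ref{sec:dich} is in the spirit of Shmerkin \cite{Sh19}.

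\subsection{Further questions}

Our proofs are two-dimensional, and they say nothing new about diffeomorphisms, which have only one past.

\begin{question}
Does Theorem~\ref{mt:open} hold for volume-expanding maps in every dimension? Our method would need a version of Theorem~\ref{mt:proj} for flags.
\end{question}

\begin{question}
Let $f\in\SV$. Is every ergodic measure satisfying Pesin's Entropy Formula weak-SRB-like, as it is for expanding maps \cite{AS19}?
\end{question}

\subsection{Organization of the paper}

Section~\ref{sec:ex} gives examples. Section~\ref{sec:pre} collects facts on folding entropy and on the law of the unstable direction. Theorem~\ref{mt:proj} is proved in Section~\ref{sec:proj} and Theorem~\ref{mt:dich} in Section~\ref{sec:dich}. In Section~\ref{sec:pesin} we deduce Theorem~\ref{mt:pesin}, Corollary~\ref{mt:ACS} and items (1)--(3) of Theorem~\ref{mt:open}. The density of $\SV$ is checked in Section~\ref{sec:dense}.

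\section{Examples of application}\label{sec:ex}

\begin{example}[Open sets without domination]
By \cite[Theorem A]{ACS}, every map of $\SU$ has one positive and one negative exponent $\Leb$-a.e., and $\SU$ meets most homotopy classes of non-invertible maps of the torus. These maps have no dominated splitting. A generic element of $\SU$ has no H\"older derivative, so the classical theorems do not apply to it either. Corollary~\ref{mt:ACS} covers all of $\SU$.
\end{example}

\begin{example}[The second alternative is needed]\label{ex:sharp}
The dynamics of a disc embedding can be inserted into a non-invertible local diffeomorphism of the torus. Insert first a two-legged affine horseshoe with rates $3$ and $1/3$. Its measure of maximal entropy has $F_\mu=0$ and $h_\mu=\log2<|\lambda_2|$, so the inequality of Theorem~\ref{mt:dich} fails. Next insert the time-one map of a flow with an attracting figure-eight. The Dirac mass at the saddle is physical, and has zero entropy and a positive exponent. In both cases almost every point has a single typical past.
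\end{example}

\section{Preliminary definitions and results}\label{sec:pre}

We identify $M$ with a fundamental square, its tangent spaces with $\RR^2$, and its small subsets with subsets of $\RR^2$. Balls are closed, and $B_r=B(0,r)\subset\RR^2$. We fix $L\ge2$ with $\|Df\|,\|(Df)^{-1}\|\le L$, and let $D$ be the number of preimages of a point.

\subsection{Folding entropy}

Put $p_n(x)=\prod_{j<n}p(f^j(x))$. If $h$ is an inverse branch of $f^n$ defined on a measurable set $E$, then
\begin{equation}\label{eq:branch}
\mu(h(E))=\int_Ep_n(h(y))\,d\mu(y).
\end{equation}
Let $\PP_y$ be the conditional law of the past given $y_0=y$. It is the Markov chain which jumps from a point to its preimage $x$ with probability $p(x)$.

The ergodic components of $\mu$ live on disjoint sets $B=f^{-1}(B)$. So they have the same function $p$ as $\mu$, and $F_\mu$ is the average of their folding entropies. Moreover, $F_\mu$ is the conditional entropy, given $f(x)$, of any finite partition into sets where $f$ is injective. Hence
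\begin{equation}\label{eq:hF}
h_\mu(f)\ge F_\mu(f).
\end{equation}

\begin{lemma}\label{le:fold}
Let $f$ be any $C^1$ local diffeomorphism and $\mu$ a measure of one of the three kinds listed in Theorem~\ref{mt:open}. Then $F_\mu(f)\ge\int\log Jf\,d\mu$.
\end{lemma}

\begin{proof}
Call a continuous $q>0$ a \emph{kernel} if $\sum_{f(x)=y}q(x)=1$ for all $y$. Let $S_n$ be the $n$-th Birkhoff sum of $\log(q\,Jf)$. By change of variables $\int e^{S_n}d\Leb=1$, so $\Leb\{S_n\ge\epsilon n\}\le e^{-\epsilon n}$. This gives
\begin{equation}\label{eq:kernel}
\int\log(q\,Jf)\,d\mu\le0
\end{equation}
for weak-SRB-like $\mu$. It gives the same for absolutely continuous $\mu$, by the Borel--Cantelli Lemma and the Ergodic Theorem. If $f_k\to f$, normalizing $q$ on the fibers of $f_k$ yields kernels for $f_k$ which converge uniformly to $q$. So \eqref{eq:kernel} holds in the third case too.

Now take continuous functions with values in $[\epsilon/D,1]$ converging to $(1-\epsilon)p+\epsilon/D$ at all preimages of $\mu$-a.e. point, and normalize them on fibers. Passing to the limit in \eqref{eq:kernel} we get $\int\log Jf\,d\mu\le F_\mu-\log(1-\epsilon)$, and $\epsilon$ is arbitrary.
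\end{proof}

\subsection{The law of the unstable direction}

In this subsection $\mu$ is ergodic, of saddle type, and its unstable direction depends on the past. In particular $F_\mu>0$. Let $\kappa_y$ be the law of $E^u(\hat y)$ under $\PP_y$. Then $\kappa_y=\sum_{f(x)=y}p(x)(Df_x)_*\kappa_x$.

\begin{lemma}\label{le:atom}
For $\mu$-a.e. $y$ the measure $\kappa_y$ has no atoms.
\end{lemma}

\begin{proof}
Let $a(y)$ be the largest mass of an atom. Then $a(y)\le\sum p(x)a(x)$, and both sides have the same integral. So $a$ is harmonic for the ergodic stationary chain, hence constant a.e. Suppose $a>0$, and let $S(y)$ be the finite set of atoms of mass $a$. Then $(Df_x)^{-1}S(f(x))\subset S(x)$ for a.e. $x$, with equality by invariance of $\mu$.

The lines of $S(x)$ are unstable directions, so they differ from the stable direction at $x$. The angle between the images of two of them under $Df^n_x$ therefore tends to zero. By Poincar\'e recurrence, $S(x)$ is a single line. This is an invariant line field with exponent $\lambda_1$, so $E^u(\hat y)=S(y_0)$, a contradiction.
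\end{proof}

Thus $E^u(\hat y)$ has a finite slope $\theta(\hat y)$ a.e., and we also regard $\kappa_y$ as a measure on $\RR$.

\begin{lemma}\label{le:light}
For all $\epsilon,\eta>0$ there is $m$ such that, for all large $n$,
\[
\hat\mu\{\hat y:\ \theta(\hat y)\notin G(\kappa_{y_0};m,\epsilon,n)\}<\eta .
\]
\end{lemma}

\begin{proof}
Let $\omega_y(r)$ be the supremum of the $\kappa_y$-masses of arcs of directions of length $r$. Put $A_j=Df^j_{y_j}$ and $e_j=\|A_j\|\|A_j^{-1}\|$. Let $j(i)$ be the first $j$ with $e_j\ge2^i$. This is a stopping time, and $e_{j(i)}\le L^22^i$.

Condition on $y_0,\dots,y_j$, where $j=j(i)$. Then $E^u(\hat y)$ is the image under $A_j$ of a direction with law $\kappa_{y_j}$. The projective action of $A_j$ has derivative at least $1/e_j$ everywhere. Given $K\ge1$, it has derivative at most $CK^2/e_j$ outside an arc of length $2/K$. The image of the complement of this arc meets at most $CK^4$ dyadic intervals of level $i$ in $[-K,K]$. Within each of them, the slopes which are not light at level $i$ lie in at most $1/\epsilon$ intervals of level $i+m$. So the conditional probability that $|\theta|\le K$ and $\theta$ is not light at level $i$ is at most $\psi(y_j)$, where
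\[
\psi(y)=\min\{1,\ \omega_y(2/K)+CK^4\epsilon^{-1}\omega_y(L^22^{-m})\}.
\]

Each $j$ equals $j(i)$ for a bounded number of levels $i$. Since $\frac1j\log e_j\to\lambda_1-\lambda_2>0$, we have $j(2n)\le Cn$ with probability tending to $1$. So the expected number of levels $i\le2n$ at which $|\theta|\le K$ and $\theta$ is not light is at most $C'n\int\psi\,d\mu+o(n)$, with $C'$ independent of $K$ and $m$. By Lemma~\ref{le:atom}, both $\hat\mu(|\theta|>K)$ and $\int\psi\,d\mu$ are as small as we wish if we choose first $K$ and then $m$ large. Markov's inequality finishes the proof.
\end{proof}

\section{Projections along light slopes}\label{sec:proj}

Here we prove Theorem~\ref{mt:proj}. Logarithms and entropies in this section are in base $2$, and $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$.

The plan is as follows. If \eqref{eq:exc} holds, then on a long range of scales the projection is not uniform, while the measure is still spread out along the tube. By a martingale argument these two features are almost independent of each other at most pairs of scales. We show that such independence determines the next digits of $\theta$, which is impossible for light slopes.

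\subsection{Constants and reduction}

Given $\eta$, put
\[
N_0=\lceil16/\eta\rceil,\qquad c_0=\eta/(9N_0),\qquad \epsilon=c_0\eta/100 .
\]
Choose $v_0\in(0,1)$ such that every probability measure on $[0,1)$ with variance less than $2v_0$ has entropy at most $2$ with respect to the dyadic intervals of level $N_0$. Given $m$, put $\Lambda=3\cdot2^m/(\epsilon v_0)$. Choose $j$ with $\log(100\Lambda^2)\le\eta j/12$, and put $K=2^j$ and $\tau=1/(4K)$.

Suppose that the theorem fails for this $m$. Then along a sequence $n\to\infty$ there are probability measures $\kappa,\nu$ whose exceptional set $\SB$ has measure at least $2^{-o(n)}$. Write $\phi(a,b)=-\log\nu(R_\theta(z;a,b))$ and $\ell=\lfloor\eta n/8\rfloor$.

\begin{lemma}\label{le:reduce}
For each $(\theta,z)\in\SB$ with $z$ in the support of $\nu$ there are $0\le a_0<a_1=a_0+\ell\le n$ with
\begin{equation}\label{eq:two}
\phi(a_1,0)-\phi(a_0,0)\le(1-\eta/4)\ell,\qquad \phi(a_0,a_0)-\phi(a_1,0)\ge\eta n/2 .
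\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:exc}, $\phi(k,k)>\phi(n,0)-(n-k)+\eta n$ for all $k\le n$. Go down from $n$ in steps of length $\ell$, and stop at the first interval $[a_0,a_1]\subset[0,n]$ satisfying the first inequality. If there were none, we would get $\phi(n,0)-\phi(0,0)\ge(1-\eta/4)n-\ell$, contradicting the case $k=0$. By the choice of the interval, $\phi(n,0)-\phi(a_1,0)\ge n-a_1-\eta n/4$. The case $k=a_0$ then gives $\phi(a_0,a_0)-\phi(a_1,0)\ge\eta n-\eta n/4-\ell$.
\end{proof}

Passing to a subset of $\SB$, still of measure $2^{-o(n)}$, we assume that $a_0$ does not depend on $(\theta,z)$. Let $\QQ$ be the law of $(\theta,z,\omega)$, where $(\theta,z)$ has law $\kappa\times\nu$ conditioned on $\SB$, and $\omega$ is independent and uniform in $[0,1)$. Given $(\theta,\omega)$, the point $z$ has law $\nu_\theta=\nu(\cdot\,|\,\SB_\theta)$, where $\SB_\theta$ is the section of $\SB$. Let $\kappa^z$ be the law of $\theta$ given $z$. The relative entropy of the law of $(\theta,z)$ with respect to $\kappa\times\nu$ is $o(n)$, so
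\begin{equation}\label{eq:KL}
\EE\,D(\nu_\theta\|\nu)=o(n),\qquad \EE\,D(\kappa^z\|\kappa)=o(n),
\end{equation}
where $D(\cdot\|\cdot)$ denotes relative entropy.

Let $\SG_{a,b}$ be the $\sigma$-algebra generated by $\theta$, $\omega$, $\lfloor2^a(\pi_\theta z+\omega)\rfloor$ and $\lfloor2^by\rfloor$. Let $Q_{a,b}$ be the corresponding cell of $z$ in the plane. It is contained in $R_\theta(z;a,b)$, which is covered by nine neighboring cells. So, for $\lambda>0$, the points $z\in\SB_\theta$ with $\nu(Q_{a,b}\cap\SB_\theta)<\lambda\,\nu(R_\theta(z;a,b))$ have $\nu$-measure at most $9\lambda$. Taking $\lambda=(\kappa\times\nu)(\SB)/n$, we find that for each $(a,b)$
\[
\log\nu(Q_{a,b}\cap\SB_\theta)=-\phi(a,b)+o(n)\quad\text{with $\QQ$-probability at least }1-9/n .
\]
The information function of a partition into $2^\ell$ sets has $L^2$ norm $O(\ell)$. So the first inequality in \eqref{eq:two} gives
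\begin{equation}\label{eq:hole}
H(\SG_{a_1,0}\,|\,\SG_{a_0,0})\le(1-\eta/4)\ell+o(n).
\end{equation}
Since $\phi$ is nondecreasing in both variables, the second one gives, uniformly for $a_0\le a\le a_1$,
\begin{equation}\label{eq:excess}
\log\frac{\nu_\theta(Q_{a,0})}{\nu_\theta(Q_{a,a_0})}\ge\frac{\eta n}3\quad\text{with $\QQ$-probability }1-o(1).
\end{equation}

\subsection{Local pictures}

We identify $Q_{a,b}$ with $[0,1)^2$ by means of the fractional parts
\[
u=\{2^a(\pi_\theta z'+\omega)\},\qquad v=\{2^by'\}.
\]
Let $\sigma_{a,b}$ and $\sigma^0_{a,b}$ be the normalized restrictions of $\nu_\theta$ and of $\nu$ to $Q_{a,b}$, in these coordinates. For a probability measure $\sigma$ on $[0,1)^2$, put $c_k(\sigma)=\sigma(\ee(ku))$. A \emph{test function} is a function $g(v)$ with $|g|\le1$ and Lipschitz constant at most $3$. For a family of events $E_{a,b}$ we write
\[
\mathbf P(E)=\frac1{\ell n}\sum_{a_0\le a<a_1}\ \sum_{0\le b<a_0}\QQ(E_{a,b}).
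\]

\begin{lemma}\label{le:local}
Let $q$ and $k$ be fixed integers, $q\ge1$.
\begin{enumerate}
\item The total variation distance between $\sigma_{a,b}$ and $\sigma^0_{a,b}$, on the dyadic squares of level $q$, tends to zero in $\mathbf P$-measure.
\item The supremum over test functions of $|\sigma_{a,b}(\ee(ku)g)-c_k(\sigma_{a,b})\sigma_{a,b}(g)|$ tends to zero in $\mathbf P$-measure.
\item $\mathbf P\big(\sigma_{a,b}(u\notin[\tau,1-\tau))>\tau/(2\epsilon)\big)\le4\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the chain rule for relative entropy along $(a,b),(a+q,b+q),\dots$. By \eqref{eq:KL}, the expected relative entropies of $\sigma_{a,b}$ with respect to $\sigma^0_{a,b}$ at level $q$ add up to $o(n)$ along each such chain. There are $O(qn)$ chains, and Pinsker's inequality applies.

(2) For fixed $a$, the sequence $c(b)=c_k(\sigma_{a,b})=\EE[\ee(k2^a(\pi_\theta z+\omega))\,|\,\SG_{a,b}]$ is a martingale bounded by $1$. So $\sum_b\EE|c(b+q)-c(b)|^2\le q$. The supremum in question is at most $\EE[\,|c(b+q)-c(b)|\mid\SG_{a,b}]+6\cdot2^{-q}$, and $q$ is arbitrary.

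(3) The $u$-coordinate of $z$ is uniformly distributed, so the mass in question has mean $2\tau$.
\end{proof}

\begin{definition}
A probability measure $\sigma$ on $[0,1)^2$ is \emph{critical} if
\begin{enumerate}
\item[(C1)] $|\sigma(\ee(ku)g)-c_k(\sigma)\sigma(g)|\le\tau$ for all $|k|\le K$ and all test functions $g$;
\item[(C2)] $\sigma(u\notin[\tau,1-\tau))\le\tau/\epsilon$;
\item[(C3)] the variance of $v$ is at least $v_0$;
\item[(C4)] $|k\,c_k(\sigma)|\ge\Lambda$ for some $|k|\le K$.
\end{enumerate}
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{le:pin}
We have $\mathbf P(\sigma^0_{a,b}\text{ is critical})\le3\epsilon+o(1)$.
\end{lemma}

\begin{proof}
Fix $(a,b)$ and put $i=a-b+j+2$, so that $2^{-i}=\tau2^{b-a}$. Let $U$ be the $u$-coordinate of $z$. It is independent of $(\theta,z)$. Since $u(z')=U+2^a\pi_\theta(z'-z)$, the cell $Q_{a,b}$ and the measure $\sigma^0_{a,b}$ are functions of $(z,U,\theta)$.

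Fix $(z,U)$. Suppose that slopes $\theta_1,\theta_2$ with $|\theta_1-\theta_2|\le2^{-i}$ give critical measures $\sigma_1,\sigma_2$. Put $\alpha=2^{a-b}(\theta_2-\theta_1)$, so $|\alpha|\le\tau$. The two $u$-coordinates are related by
\[
u_2=u_1+\alpha\,(v-v(z)).
\]
By (C2), the intersection of the two cells has relative $\nu$-measure at least $1-\tau/\epsilon$ in each of them. So the averages over the two cells of a function bounded by $1$ differ by at most $4\tau/\epsilon$.

Let $\bar v=\sigma_1(v)$, and let $k$ be given by (C4) for $\sigma_1$. By (C1) for $\sigma_2$,
\[
|\sigma_2(\ee(ku)(v-\bar v))|\le|\sigma_2(v)-\bar v|+\tau\le4\tau/\epsilon+\tau .
\]
As $|k\alpha|\le1/4$, the function $g(v)=(v-\bar v)\,\ee(k\alpha(v-\bar v))$ is a test function. Changing cells and then using (C1) for $\sigma_1$, we obtain
\[
|c_k(\sigma_1)|\,|\sigma_1(g)|\le8\tau/\epsilon+2\tau\le10\tau/\epsilon .
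\]
The imaginary part of $g$ has constant sign and modulus at least $4|k\alpha|(v-\bar v)^2$. So (C3) and (C4) give $4\Lambda v_0|\alpha|\le10\tau/\epsilon$, whence $|\alpha|<2^{-m}\tau$. That is, $|\theta_1-\theta_2|<2^{-i-m}$.

Therefore, given $z$, $U$ and $I_i(\theta)$, the critical slopes lie in two dyadic intervals of level $i+m$. Those which are also light at level $i$ have conditional $\kappa$-measure at most $2\epsilon$. Let $D_i$ be the expected relative entropy of $\kappa^z(\cdot|I_i(\theta))$ with respect to $\kappa(\cdot|I_i(\theta))$ on the intervals of level $i+m$. By Pinsker's inequality,
\[
\QQ(\sigma^0_{a,b}\text{ is critical})\le2\epsilon+\sqrt{D_i}+\QQ(\theta\text{ is not light at level }i).
\]
By the chain rule and \eqref{eq:KL}, $\sum_{i\le2n}D_i=o(n)$. The last terms add up to at most $\epsilon n$ over $i\le2n$, because $\theta\in G(\kappa;m,\epsilon,n)$. For fixed $a$ the map $b\mapsto i$ is injective, and the lemma follows.
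\end{proof}

\subsection{Proof of Theorem~\ref{mt:proj}}

Call $(a,b)$ \emph{spread} if $v$ has variance at least $2v_0$ for $\sigma_{a,b}$. Call it \emph{flat} if $|k\,c_k(\sigma_{a,b})|\le2\Lambda$ for all $|k|\le K$. Both events belong to $\SG_{a,b}$.

Suppose $(a,b)$ is spread and not flat. By Lemma~\ref{le:local}, with $q$ large in terms of the constants already chosen, $\sigma^0_{a,b}$ is then critical except on an event of $\mathbf P$-measure $4\epsilon+o(1)$. So Lemma~\ref{le:pin} gives
\begin{equation}\label{eq:cross}
\mathbf P(\text{spread and not flat})\le7\epsilon+o(1).
\end{equation}

Fix $a\in[a_0,a_1)$. Let $H_b\le N_0$ be the entropy of $v$ at level $N_0$ for $\sigma_{a,b}$, and let $b<a_0$ run over the multiples of $N_0$. The quantity in \eqref{eq:excess} is at most the sum of the terms $\log\big(\nu_\theta(Q_{a,b})/\nu_\theta(Q_{a,b+N_0})\big)$. These have conditional means $H_b$ and bounded second moments. By Chebyshev's inequality for martingales, $\sum H_b\ge\eta n/4$ with probability $1-o(1)$. The indices which are not spread contribute at most $2(n/N_0+1)\le\eta n/8+2$. Hence at least $c_0n$ indices $b<a_0$ are spread, with probability $1-o(1)$.

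Let $\beta(a)$ be the probability that $(a,b)$ is flat for some $b<a_0$. By the previous paragraph and \eqref{eq:cross}, the average of $\beta(a)$ over $a_0\le a<a_1$ is at least $1-7\epsilon/c_0-o(1)\ge1-\eta/12$ for large $n$.

The Fej\'er kernel of order $K$ is at least $4K/\pi^2$ on $[-\frac1{2K},\frac1{2K}]$. So, if $(a,b)$ is flat and $I$ runs over the dyadic intervals of level $j$,
\[
\sum_I\sigma_{a,b}(u\in I)^2\le\frac5K\sum_{|k|<K}|c_k(\sigma_{a,b})|^2\le\frac{100\Lambda^2}K .
\]
Thus $u$ has entropy at least $(1-\eta/12)j$ at level $j$. The first flat index $b$, or $a_0$ if there is none, is a stopping time for $(\SG_{a,b})_b$. Conditioning on the stopped $\sigma$-algebra does not increase entropy, so
\[
H(\SG_{a+j,0}\,|\,\SG_{a,0})\ge\beta(a)(1-\eta/12)j .
\]
We sum over $a_0\le a<a_1$ and divide by $j$, which gives
\[
H(\SG_{a_1,0}\,|\,\SG_{a_0,0})+j\ge(1-\eta/12)^2\ell\ge(1-\eta/6)\ell .
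\]
This contradicts \eqref{eq:hole}, and the proof of Theorem~\ref{mt:proj} is complete.\qed

\section{The entropy inequality}\label{sec:dich}

Let $\mu$ be as in Theorem~\ref{mt:dich}, and write $F=F_\mu(f)>0$ and $\chi=|\lambda_2|$. Since $\mu(B(x,r))\le\mu(B(f(x),Lr))$, the lower local dimension $\liminf_{r\to0}\log\mu(B(x,r))/\log r$ is equal to a constant $d$ almost everywhere.

\begin{proposition}\label{pr:main}
Let $s\in[0,1]$, with $s=0$ or $s<d$. Then
\[
h_\mu(f)\ge F+s\chi\qquad\text{and}\qquad d\ge s+F/\log L .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mt:dich}]
If $d<1$, the second inequality is contradictory for $s$ close or equal to $d$. So $d\ge1$, and we let $s\to1$ in the first one.
\end{proof}

In the rest of this section we prove the proposition. The letter $C$ denotes constants depending only on $f$ and $\mu$.

\subsection{One block of the linear cocycle}

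Fix $\eta>0$, small compared with $1$, $F$ and $\chi$. Apply Theorem~\ref{mt:proj} with $\eta/(4\log L)$ in place of $\eta$ to get $\epsilon$. Let $m$ be given by Lemma~\ref{le:light}, let $\eta'$ be given by Theorem~\ref{mt:proj}, and put $t=\min\{\eta',1\}$. Only now do we choose a large integer $T$. We put $g=f^T$ and $n=\lceil3T\log_2L\rceil$.

A past $\hat y$ with slope $\theta=\theta(\hat y)$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $p_T(y_T)\le e^{-(F-\eta)T}$;
\item[(R2)] $|\theta|\le T$, and $|\pi_\theta|\le e^{-(\chi-\eta)T}$ on the ellipse $Dg_{y_T}(B_1)$;
\item[(R3)] $\theta\in G(\kappa_{y_0};m,\epsilon,n)$.
\end{enumerate}
The half-width of this ellipse across $E^u(\hat y)$ is $Jg(y_T)$ divided by the expansion of $Dg$ along $E^u$. Its logarithm is a Birkhoff sum with mean $-\chi T$. So, by the Ergodic Theorem and Lemma~\ref{le:light}, regular pasts have measure at least $1-2\eta$ for large $T$.

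A point $x$ is \emph{good} if, conditionally on $y_T=x$, the past is regular with probability at least $1/2$. Good points have $\mu$-measure at least $1-4\eta$.

For a finite measure $\nu$ on $\RR^2$ and $r>0$, define
\[
\SN(\nu,r)=\int\left(\frac{\nu(B(z,r))}{r^s}\right)^td\nu(z).
\]

\begin{lemma}\label{le:block}
There is a set $\mathcal R$ of $n+2$ positive numbers, depending only on $T$ and the constants above, such that for $\mu$-a.e. $y$, all $\nu$ and all $r>0$,
\[
\sum_{\substack{x\in g^{-1}(y)\\ x\text{ good}}}p_T(x)\int\left(\frac{\nu(z+Dg_x(B_{2r}))}{w^s}\right)^td\nu(z)\le CTe^{\eta tT}\sum_{\rho\in\mathcal R}\SN(\nu,\rho r),
\]
where $w=2re^{-(\chi-\eta)T}$.
\end{lemma}

\begin{proof}
Let $S_\theta=\{(x',y'):|x'+\theta y'|\le w,\ |y'|\le2^nw\}$. For a regular past we have $Dg_{y_T}(B_{2r})\subset S_\theta$, by (R2) and because $2^nw\ge2L^Tr$. So the left hand side is at most
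\[
2\iint\big(\nu(z+S_\theta)/w^s\big)^t\,d\nu(z)\,d\kappa_y(\theta),
\]
where $\theta$ runs over $G(\kappa_y;m,\epsilon,n)\cap[-T,T]$. We use Theorem~\ref{mt:proj} with $2^nw$ as unit of length, and put $r_j=(T+2)2^jw$ for $0\le j\le n$.

If $(\theta,z)$ is not exceptional, then $\nu(z+S_\theta)\le e^{\eta T}\max_j2^{-j}\nu(B(z,r_j))$. Since $s\le1$,
\[
\frac{\nu(z+S_\theta)}{w^s}\le(T+2)e^{\eta T}\max_j\frac{\nu(B(z,r_j))}{r_j^s}.
\]
Such pairs contribute at most $CTe^{\eta tT}\sum_j\SN(\nu,r_j)$.

To treat the exceptional pairs, tile the plane by squares $Q$ of side $r_n$, and let $Q^*$ be the concentric square of side $3r_n$. For $z\in Q$, all the parallelograms in \eqref{eq:exc} lie in $Q^*$. Applying Theorem~\ref{mt:proj} to $\nu|_{Q^*}$, we see that the exceptional pairs with $z\in Q$ have measure at most $2^{-\eta'n}\nu(Q^*)$. Their total contribution is thus at most
\[
2\cdot2^{-\eta'n}w^{-st}\sum_Q\nu(Q^*)^{1+t}\le18\cdot2^{-\eta'n}(5r_n/w)^{st}\,\SN(\nu,5r_n)\le CT\,\SN(\nu,5r_n),
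\]
because $t\le\eta'$. We take $\mathcal R=\{r_0/r,\dots,r_n/r,5r_n/r\}$.
\end{proof}

\subsection{Iteration for the nonlinear map}

Divide $M$ into a grid of squares $P$ of side $\delta$. We take $\delta$ so small that, on each $P$, the derivative of each inverse branch $h$ of $g$ varies by at most $L^{-T}/2$, and that no square meets the images of $P$ under two different branches. This is the only place where the modulus of continuity of $Df$ matters.

Pick a point $y_P$ in each square of positive measure. Let $X$ be the set of points $h(y)$, with $y\in P$ and $h$ a branch on $P$, such that
\[
h(y_P)\text{ is good}\qquad\text{and}\qquad p_T(h(y))\le2\,p_T(h(y_P)).
\]
We can arrange that $\mu(X)\ge1-5\eta$. Indeed, draw $y_P$ at random according to $\mu$ on $P$. The finitely many functions $p_T\circ h$ and $1_{\rm good}\circ h$ are measurable, so the differences between their values at $y$ and at $y_P$ tend to zero in probability as $\delta\to0$. Since $p_T>0$ $\mu$-a.e., the expectation of $\mu(X)$ tends to the measure of the set of good points.

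Let $\SP$ be the grid refined by $\{X,M\setminus X\}$, and define
\[
\gamma=e^{(F-\eta+s(\chi-\eta))T}\ \text{ on }X,\qquad\gamma=L^{-T}\ \text{ on }M\setminus X .
\]
Then
\begin{equation}\label{eq:gain}
\frac1T\int\log\gamma\,d\mu\ge F+s\chi-C\eta .
\end{equation}
By the assumption on $s$, there are $K_0<\infty$ and a set $Y$ with $\mu(Y)>1-1/T$ such that $\mu(B(x,r))\le K_0r^s$ for all $x\in Y$ and $r>0$.

Let $\SC_N$ be the partition of $g^{-N}(Y)$ induced by $\bigvee_{j=0}^Ng^{-j}(\SP)$. The function $W_N=\prod_{j<N}\gamma\circ g^j$ is constant on each $A\in\SC_N$. We put
\[
\SE_N(r)=\sum_{A\in\SC_N}W_N(A)^t\,\SN(\mu|_A,r).
\]

\begin{lemma}\label{le:energy}
If $T$ is large enough, then $\SE_N(r)\le K_0^te^{2\eta tTN}$ for all $N\ge0$ and $r>0$.
\end{lemma}

\begin{proof}
For $N=0$ this is the choice of $Y$. Let $A\in\SC_N$ lie in the square $P$, and put $\nu=\mu|_A$. The elements $A'\in\SC_{N+1}$ inside $g^{-1}(A)$ have $W_{N+1}(A')=\gamma(A')W_N(A)$, and each lies in $h(A)$ for a single branch $h$.

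Consider first those $A'$ contained in $X\cap h(A)$. Put $x_h=h(y_P)$, which is good, and $p_h=p_T(x_h)$. By \eqref{eq:branch}, $\mu\le2p_h\,h_*\nu$ on $X\cap h(A)$. By the choice of $\delta$, for $y,y'\in P$ we have $|h(y')-h(y)|\ge\frac12|Dh(y_P)(y'-y)|$. So $h^{-1}(B(h(y),r))\cap P\subset y+Dg_{x_h}(B_{2r})$ for \emph{every} $r>0$. Hence
\[
\sum_{A'\subset X\cap h(A)}\SN(\mu|_{A'},r)\le(2p_h)^{1+t}\int\left(\frac{\nu(y+Dg_{x_h}(B_{2r}))}{r^s}\right)^td\nu(y).
\]
By (R1), $\gamma\,p_h\,(w/r)^s\le2$ on $X$. Summing over $h$ and using Lemma~\ref{le:block} at $y_P$, we get
\[
\sum_{A'\subset X}\gamma(A')^t\,\SN(\mu|_{A'},r)\le CTe^{\eta tT}\sum_{\rho\in\mathcal R}\SN(\nu,\rho r).
\]

For the other $A'$ we only use $\mu(A'\cap B(x,r))\le\nu(B(g(x),L^Tr))$ and the invariance of $\mu$. This gives
\[
\sum_{A'\subset M\setminus X}\gamma(A')^t\,\SN(\mu|_{A'},r)\le\SN(\nu,L^Tr).
\]
The radii on the right hand sides do not depend on $A$. Summing over $A$ we obtain $\sup_r\SE_{N+1}(r)\le CT^2e^{\eta tT}\sup_r\SE_N(r)$. As $t$ does not depend on $T$, we have $CT^2\le e^{\eta tT}$ for large $T$.
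\end{proof}

\subsection{Proof of Proposition~\ref{pr:main}}

The measure $\mu$ is the average of at most $T$ ergodic measures for $g$, each of entropy $Th_\mu(f)$, and each giving positive mass to $Y$. By \eqref{eq:gain}, for one of them, almost every $x$ satisfies $\lim\frac1{NT}\log W_N(x)\ge F+s\chi-C\eta$. We consider such points $x$ and the times $N$ with $g^N(x)\in Y$. These times have positive density, so the ratio of two consecutive ones tends to $1$.

Fix any sequence $r_N>0$, and let $A_N(x)$ be the element of $\SC_N$ containing $x$. By Lemma~\ref{le:energy}, Markov's inequality and the Borel--Cantelli Lemma, for almost every such $x$ and all large such $N$,
\begin{equation}\label{eq:cyl}
\mu\big(A_N(x)\cap B(x,r_N)\big)\le r_N^s\,e^{-(F+s\chi-C\eta)TN}.
\end{equation}

First take $r_N=\operatorname{diam}M$. The Shannon--McMillan--Breiman Theorem for $g$ and the partition $\SP\vee\{Y,M\setminus Y\}$ gives $h_\mu(f)\ge F+s\chi-C\eta$.

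Next take $r_N=\delta L^{-TN}$, and cover $M$ by a grid of squares $Q$ with diameter between $r_N/2$ and $r_N$. Each $g^j(Q)$ with $j\le N$ meets at most $9$ squares $P$. So $Q$ meets at most $18^{N+1}$ elements of $\SC_N$. Let $Q^*$ be the $r_N$-neighborhood of $Q$; these sets have bounded overlap. If a point $x\in Q\cap A$, with $A\in\SC_N$, satisfies
\[
\mu(A\cap B(x,r_N))<20^{-N}\mu(B(x,r_N)),
\]
then $\mu(A\cap Q)<20^{-N}\mu(Q^*)$. So these points have total measure at most $C(18/20)^N$, which is summable. We may assume $20\le e^{\eta T}$, and then \eqref{eq:cyl} gives $\mu(B(x,r_N))\le r_N^se^{-(F-C\eta)TN}$ for all large times $N$ as above. Since the ratio of consecutive times tends to $1$, we obtain $d\ge s+(F-C\eta)/\log L$.

As $\eta$ is arbitrary, the proposition is proved.\qed

\section{Entropy Formula}\label{sec:pesin}

Call an ergodic measure $\nu$ \emph{admissible} if $\lambda_2\ge0$, or if it is of saddle type with unstable direction depending on the past. For such a measure $\int\Sigma^+d\nu=\int\log Jf\,d\nu+\max\{0,-\lambda_2\}$. By \eqref{eq:hF}, Theorem~\ref{mt:dich} and Ruelle's inequality,
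\begin{equation}\label{eq:adm}
0\le\int\Sigma^+d\nu-h_\nu(f)\le\int\log Jf\,d\nu-F_\nu(f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mt:pesin}]
Integrate \eqref{eq:adm} over the ergodic decomposition of $\mu$. By Lemma~\ref{le:fold} the right hand side is then at most zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mt:ACS}]
Almost every ergodic component $\nu$ of $\Leb$ has $p=1/Jf$ and $\lambda_1>0$. Suppose it were of saddle type with $E^u$ a function of the point. Taking $v\in E^u(y)$, the sum in \eqref{eq:ACS} would have $\nu$-integral $-N\lambda_1<0$, which is impossible. So Theorem~\ref{mt:pesin} applies. By \cite[Theorems A and B]{ACS}, the maps of $\SU$ have $\lambda_2<0<\lambda_1$ a.e., and $\int\lambda_1\,d\Leb$ is continuous on $\SU$ in the $C^1$ topology. This gives the second assertion.
\end{proof}

For $s\in(0,1)$ and a unit covector $\xi$ at $y$, put
\[
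V^f_n(y,\xi)=\sum_{x\in f^{-n}(y)}\frac1{Jf^n(x)\,|(Df^n_x)^*\xi|^s},\qquad b_n(f)=\sup V_n^f .
\]
Following Tsujii \cite{Ts23}, we call $f$ \emph{virtually expanding} if $b_n(f)<1$ for some $s\in(0,1)$ and $n\ge1$. This is a $C^1$ open condition. Let $\SV$ be the set of area-expanding maps satisfying it.

\begin{proof}[Proof of items (1)--(3) of Theorem~\ref{mt:open}]
Let $f\in\SV$ with $b_n(f)<1$. Every ergodic measure has $\lambda_1>0$. Suppose that $\nu$ is ergodic and not admissible. Let $\xi(y)$ be a unit covector annihilating $E^u(y)$, and put $c(x)=|(Df^n_x)^*\xi(f^n(x))|$. Then $\int\log c\,d\nu=n\lambda_2$. By Jensen's inequality on each fiber of $f^n$,
\[
n\Big(F_\nu-\int\log Jf\,d\nu-s\lambda_2\Big)=\int\log\frac1{p_n\,Jf^n\,c^s}\,d\nu\le\log b_n(f)<0 .
\]
As $\lambda_2<0$, we get $F_\nu<\int\log Jf\,d\nu$. For admissible measures, \eqref{eq:adm} gives $F_\nu\le\int\log Jf\,d\nu$.

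If $\mu$ is as in (1), (2) or (3), then $F_\mu\ge\int\log Jf\,d\mu$ by Lemma~\ref{le:fold}. So almost every ergodic component is admissible and has $F_\nu=\int\log Jf\,d\nu$. The formula follows from \eqref{eq:adm}.
\end{proof}

\section{Density of the open condition}\label{sec:dense}

Smooth maps are $C^1$ dense among area-expanding maps. So the following proposition completes the proof of Theorem~\ref{mt:open}. Its proof is a transversality argument among many inverse branches, an idea which goes back to Tsujii \cite{Ts05}.

\begin{proposition}
Let $f$ be $C^2$ and area-expanding, and let $2\le r<\infty$. There are smooth area-preserving diffeomorphisms $\varphi$, arbitrarily $C^r$ close to the identity, such that $f\circ\varphi\in\SV$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the set of maps $f\circ\varphi$, with $\varphi$ smooth, area-preserving and in a given small $C^r$ neighborhood of the identity. We take $L$ valid for all of $\mathcal O$. We denote by a hat the action of a map on the unit cotangent bundle $\mathbb S$, which has dimension $3$. The terms of $V_n^g(z)$ are the \emph{weights} of the \emph{branches} $(x_0,\dots,x_n)$ of preimages of the base point $x_0$ of $z\in\mathbb S$. Weights are multiplicative along branches, so $b_n$ is submultiplicative.

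Choose $s$ small and $\vartheta<1$ so that, for all $g\in\mathcal O$, one-step weights are at most $\vartheta$ and $(Jg)^{-s/2}\le\vartheta$. For a $2\times2$ matrix $A$, the average of $|A^*\xi|^{-s}$ over unit covectors is at most $C|\det A|^{-s/2}$. By change of variables,
\begin{equation}\label{eq:mean}
\int_{\mathbb S}V_n^g\le C\vartheta^n\qquad(g\in\mathcal O).
\end{equation}
Let $\Gamma=\inf\{b_n(g)^{1/n}:g\in\mathcal O,\ n\ge1\}$, and suppose that $\Gamma\ge1$. Fix a small $\epsilon'>0$, depending only on $L,D,r,\vartheta$, and put $\epsilon=\epsilon'|\log\vartheta|/2$. By submultiplicativity there is $f_0\in\mathcal O$ such that all $g\in\mathcal O$ near $f_0$ satisfy
\begin{equation}\label{eq:pinch}
\Gamma^j\le b_j(g)\le C\,\Gamma^je^{\epsilon j}\qquad(j\ge0).
\end{equation}

\emph{A random perturbation.} For $n$ large put $k=\lfloor\epsilon'n\rfloor$, $\rho=L^{-2k}$ and $\tau=\rho^{r+4}$. Take a $\rho$-dense set $\{o_\alpha\}_{\alpha\in I}$ with $\#I\le C\rho^{-2}$. For $u\in\RR^5$, consider the polynomial of degree at most two centered at $o_\alpha$, without constant term and with coefficients $u$. Multiply it by a bump function equal to $1$ on $B(o_\alpha,3\rho)$ and supported in $B(o_\alpha,4\rho)$, and let $\varphi_{\alpha,u}$ be the time-one map of this Hamiltonian.

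Let $\mathbf u=(u_\alpha)$ be independent and uniform in the ball of radius $\tau$. Let $\varphi_{\mathbf u}$ be the composition of the $\varphi_{\alpha,u_\alpha}$ in a fixed order, and $g_{\mathbf u}=f_0\circ\varphi_{\mathbf u}^{-1}$. All partial compositions are $O(\rho^2)$ close to the identity in $C^r$. So \eqref{eq:pinch} holds for every $g_{\mathbf u}$, and the parameter $u_\alpha$ has no effect outside $B(o_\alpha,5\rho)$. Area-preserving affine maps act transitively on the unit cotangent bundle of the plane. Hence, if $\zeta\in\mathbb S$ lies over $B(o_\alpha,2\rho)$ and all parameters but $u_\alpha$ are fixed, then $\hat\varphi_{\mathbf u}(\zeta)$ has a density bounded by $C\tau^{-3}$.

The functions $\log V_n^{g_{\mathbf u}}$ are $e^{Cn}$-Lipschitz. By \eqref{eq:pinch}, for every $\mathbf u$ the set $\{V^{g_{\mathbf u}}_n\ge\Gamma^n/2\}$ has volume at least $e^{-C_1n}$, with $C_1$ independent of $n$. By Fubini's Theorem, we reach a contradiction if we show that, for each fixed $q$ and all large $n$,
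\begin{equation}\label{eq:goal}
\operatorname{Prob}\{V_n^{g_{\mathbf u}}(z)\ge\Gamma^n/2\}\le2^{q+1}\vartheta^{qn/2}\qquad\text{for every }z\in\mathbb S .
\end{equation}

\emph{Separated branches.} Let $g=g_{\mathbf u}$ satisfy $V=V_n^g(z)\ge\Gamma^n/2$. Choose a branch with probability proportional to its weight. Consider the event that $x_k$ is $12\rho$-close to a given point, or, for a given $l\ne k$, the event that $x_k$ is $12\rho$-close to $x_l$. Put $l'=k$ in the first case and $l'=\max\{l,k\}$ in the second.

On this event, each of the $k$ points $x_i$ with $l'-k<i\le l'$ is determined by $x_{i-1}$. Indeed, it is the only preimage of $x_{i-1}$ within $12\rho L^k$ of a known point: an iterate of the given point in the first case, and $g^{|l-k|-1}(x_{i-1})$ in the second. So the event has probability at most
\[
b_{l'-k}(g)\,\vartheta^k\,b_{n-l'}(g)/V\le Ce^{\epsilon n}\vartheta^k,
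\]
which is exponentially small in $n$. Therefore, if we choose $q$ independent branches, then with probability at least $1/2$ each $x_k^i$ is more than $12\rho$ away from all the points $x_l^j$ with $(j,l)\ne(i,k)$.

\emph{The moment estimate.} For such a $q$-tuple choose indices $S=(\alpha_1,\dots,\alpha_q)$ with $d(x_k^i,o_{\alpha_i})\le\rho$. The points $o_{\alpha_i}$ are more than $10\rho$ apart. Let $g^S$ be the map obtained by setting $u_{\alpha_1},\dots,u_{\alpha_q}$ to zero. It agrees with $g$ near every $x_l^j$ with $l\ne k$.

So the point of $\hat g^{-k}(z)$ over $x_k^i$ is $\hat\varphi_{\mathbf u}(\zeta_i)$, where $\zeta_i$ lies over $B(o_{\alpha_i},2\rho)$ and belongs to the set $\hat f_0^{-1}\big((\hat g^S)^{-(k-1)}(z)\big)$, which has $D^k$ elements. Beyond $x_k^i$, the branch is a branch of $g^S$ with the same weight. Bounding the weight of the first $k$ steps by $1$, we get
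\[
\tfrac12V^q\le\sum_S\ \sum_{\zeta_1,\dots,\zeta_q}\ \prod_{i=1}^qV^{g^S}_{n-k}\big(\hat\varphi_{\mathbf u}(\zeta_i)\big),
\]
with $S$ and $\zeta_i$ subject to the conditions just described.

For each $S$, condition on the parameters outside $S$. This fixes $g^S$ and the possible $\zeta_i$. The $i$-th factor then depends only on $u_{\alpha_i}$, and by \eqref{eq:mean} its expectation is at most $C\tau^{-3}\vartheta^{n-k}$. So the right hand side has expectation at most
\[
\big(C\rho^{-2}D^k\tau^{-3}\vartheta^{n-k}\big)^q\le\vartheta^{qn/2},
\]
provided that $\epsilon'$ is small. Since $\Gamma\ge1$, Markov's inequality gives \eqref{eq:goal}. Hence $\Gamma<1$, that is, $\mathcal O$ meets $\SV$.
\end{proof}

\end{document}
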